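# A short proof of the D'Adderio–Le Borgne theorems on the rank of configurations on $K_{m,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio and Le Borgne gave a formula and a linear-time algorithm for the Baker–Norine rank on the complete bipartite graph. They also found the generating function of sorted parking configurations by degree and rank. We give short proofs of all three results. We show directly from the definition that the rank plus one is the number of points in the intersection of two staircase regions on a cylinder. The formula and the algorithm follow by counting these points row by row. The generating function follows from two elementary moves on a corner of a lattice path.

## 1. Introduction

### Definitions

Let $m,n\ge1$. The graph $K_{m,n}$ has parts $\{a_1,\dots,a_m\}$ and $\{b_1,\dots,b_n\}$, and genus $g=(m-1)(n-1)$. A *configuration* $u$ assigns an integer number of chips to each vertex, and $\deg u$ is the total. *Toppling* a vertex sends one chip from it to each neighbour. Toppling each $a_j$ exactly $p_j$ times and each $b_i$ exactly $q_i$ times turns $u$ into the *equivalent* configuration
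$$
u'(a_j)=u(a_j)+t-np_j,\qquad u'(b_i)=u(b_i)+s-mq_i,\qquad\text{where } s=\sum_j p_j,\quad t=\sum_i q_i. \tag{1}
$$
Adding the same integer to all the $p_j$ and $q_i$ does not change $u'$, so we allow them to be arbitrary integers.

A configuration is *effective* if it is equivalent to a nonnegative one. The *rank* of Baker and Norine [3] is defined by
$$
\operatorname{rank}u+1=\min\{\deg f: f\ge0,\ u-f\text{ is not effective}\}.
$$
We call a minimizing $f$ a *witness* for $u$.

The vertex $a_m$ is the *sink*. A configuration is *parking* if it is nonnegative outside the sink, and toppling any nonempty set of non-sink vertices, once each, destroys this property. It is *sorted* if $u(a_1)\le\dots\le u(a_{m-1})$ and $u(b_1)\le\dots\le u(b_n)$.

All lattice paths have unit north (N) and east (E) steps. A *parallelogram polyomino* is a nonempty region, up to translation, bounded by two lattice paths that share their two endpoints and no other vertex. Put
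$$
P_z=\sum z^{\text{area}}\,w^{\text{width}}\,h^{\text{height}},
$$
summed over all parallelogram polyominoes. We write $\chi(\cdot)$ for the indicator of a statement.

### The known theorem

The three main results of [5] are as follows.

**Theorem 1** (D'Adderio–Le Borgne).

**(a) Rank formula.** *Let $u$ be sorted and parking. Write $u(a_m)+1=nQ+R$ with $0\le R<n$, and put*
$$r_i=u(b_i)+1-\#\{j<m: u(a_j)+1\le i-1\}.$$
*Then*
$$
\operatorname{rank}u+1=\sum_{i=1}^n\max\{0,\ Q+\chi(i\le R)+r_i-1\}.
$$

**(b) Algorithms.** *The rank of any configuration can be computed in $O(m+n)$ operations, where arithmetic operations (including Euclidean division) and array accesses have unit cost.*

*Moreover, the chips removed by the following greedy procedure form a witness. Replace $u$ by its equivalent parking configuration. If $u(a_m)<0$, stop. Otherwise remove a chip from any $b_i$ with $u(b_i)=0$, and repeat.*

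**(c) Generating function.** *Let*
$$
\mathcal F=\sum_{m,n\ge1}w^mh^n\sum_{u}x^{\,g+\operatorname{rank}u-\deg u}\,y^{\operatorname{rank}u+1},
$$
*where $u$ runs over the sorted parking configurations on $K_{m,n}$. Then*
$$
\mathcal F=\frac{(1-xy)\,(hw-P_xP_y)}{(1-x)(1-y)\,(1-h-w-P_x-P_y)}.
$$

The only previous proof I know is that of [5]. It builds on the operators on sorted configurations and the Cyclic Lemma of Aval, D'Adderio, Dukes and Le Borgne [2]. It proves the greedy procedure correct by exchange arguments, and then follows its run through a sequence of diagrams to obtain (a). For (c), it sums over the value at the sink and puts two families of boundary configurations in bijection with pairs of paths. It enumerates these separately and reconciles the answers using a $q$-difference equation for $P_z$.

This strategy follows the work of Cori and Le Borgne [4] on complete graphs. For complete graphs, simpler rank formulas were later found by Folinsbee and Friedman [6], whose formula needs no parking representative, and by Aono et al. [1], whose formula treats all vertices alike.

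### What is new

For an arbitrary configuration $u$, define functions $\mathbb Z\to\mathbb Z$ by
$$
A(t)=A_u(t)=\sum_{j=1}^m\Big\lfloor\frac{u(a_j)+t}{n}\Big\rfloor,\qquad
B(s)=B_u(s)=\sum_{i=1}^n\Big\lfloor\frac{u(b_i)+s}{m}\Big\rfloor .
$$
They are nondecreasing and satisfy
$$
A(t+n)=A(t)+m,\qquad B(s+m)=B(s)+n. \tag{2}
$$
Hence
$$
\mathcal A=\{(s,t):s\le A(t)\},\qquad \mathcal B=\{(s,t):t\le B(s)\}
$$
are well-defined subsets of the cylinder $\mathbb Z^2/\mathbb Z(m,n)$, whose elements we call *cells*.

Let $Y(u)$ be the number of cells in both sets, and $X(u)$ the number in neither. These numbers are finite. Indeed, any $n$ consecutive rows ($t$ constant) represent each cell once, and in each row $\mathcal A$ is a left half-line and $\mathcal B$ is a right half-line.

**Theorem 2.** *For every configuration $u$ on $K_{m,n}$,*
$$
\operatorname{rank}u+1=Y(u)\qquad\text{and}\qquad g+\operatorname{rank}u-\deg u=X(u).
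$$

The contribution of this paper is Theorem 2, its direct proof, and the deduction of all of Theorem 1 from it. We also obtain a witness in linear time.

Three ideas are borrowed. Pairs of periodic paths appear in [2]. Reading the two statistics as numbers of cells on a cylinder comes from [4, 5], where it results from analysing the greedy procedure on parking configurations. Cutting a pair of paths into shared steps and polyominoes is done in [5].

In [2, 5] the sink is left out of the paths, which therefore have different periods, $(m-1,n)$ and $(m,n)$. Here the sink is treated like any other vertex, and the periods agree. As a result we need no operators, Cyclic Lemma, characterization of parking configurations, exchange argument or $q$-difference equation.

We use only two outside facts, both standard and valid on every connected graph [3, Proposition 3.1 and the proof of Theorem 3.3].

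- **(P1)** Every configuration is equivalent to exactly one parking configuration.
- **(P2)** A parking configuration is effective if and only if its value at the sink is nonnegative.

They serve only to interpret the greedy procedure and the sum $\mathcal F$. Theorem 2, the rank formula and the linear-time algorithm use neither.

## 2. Proof of Theorem 2

The identity $\lfloor c/k\rfloor-\lfloor (c-1)/k\rfloor=\chi(k\mid c)$ has two immediate consequences. The first is
$$
\begin{aligned}
A(t)-A(t-1)&=\#\{j:u(a_j)\equiv-t \pmod n\},\\
B(s)-B(s-1)&=\#\{i:u(b_i)\equiv-s \pmod m\}.
\end{aligned}\tag{3}
$$
The second is the following rule.

> **One chip, one cell.** Removing a chip from $b_i$ leaves $\mathcal A$ unchanged and deletes exactly one cell from $\mathcal B$, namely $(s,B(s))$ with $s\equiv-u(b_i)\pmod m$. Symmetrically, removing a chip from $a_j$ leaves $\mathcal B$ unchanged and deletes exactly one cell from $\mathcal A$.

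**Step 1: $u$ is effective if and only if $Y(u)>0$.** Fix $(s,t)$. In (1), we have $u'(a_j)\ge0$ if and only if $p_j\le\lfloor(u(a_j)+t)/n\rfloor$. Integers $p_j$ with these upper bounds and with sum $s$ exist if and only if $s\le A(t)$. Likewise, suitable $q_i$ with sum $t$ exist if and only if $t\le B(s)$.

**Step 2: if $Y(u)>0$, then removing a suitable chip lowers $Y$.** Let $(s,t)$ be the leftmost cell of $\mathcal A\cap\mathcal B$ in some row. Then $B(s-1)<t\le B(s)$, so by (3) some $b_i$ has $u(b_i)\equiv-s\pmod m$. Removing a chip from $b_i$ deletes $(s,B(s))$ from $\mathcal B$. This cell lies in $\mathcal A$, because $s\le A(t)\le A(B(s))$.

**Step 3: the rank.** Removing a chip lowers $Y$ by at most one. By Step 2, we can lower it by exactly one as long as it is positive. So the least number of chips whose removal makes $Y$ zero is $Y(u)$. By Step 1, this number is $\operatorname{rank}u+1$.

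**Step 4: the degree.** Deleting a cell from one of $\mathcal A,\mathcal B$ lowers $Y$ by one if the cell lies in the other set, and raises $X$ by one if it does not. Hence $Y(u)-X(u)-\deg u$ does not depend on $u$.

To find its value, take $u=0$ and the rows $0\le t<n$. In each of them $\mathcal A$ is given by $s\le0$. The set $\mathcal B$ is given by $s\ge0$ in row $0$, and by $s\ge m$ in the other rows. Thus $Y(0)=1$ and $X(0)=(m-1)(n-1)=g$. Therefore
$$X(u)=g+Y(u)-1-\deg u=g+\operatorname{rank}u-\deg u.\qquad\blacksquare$$

## 3. The rank formula and the algorithms

Suppose that
$$
u(b_1)\le\dots\le u(b_n)\le u(b_1)+m, \tag{4}
$$
and let $1\le i\le n$.

- At $s=-u(b_i)$, the first $i-1$ summands of $B(s)$ are at least $-1$ and the others are at least $0$. So $B(s)\ge1-i$.
- At $s=-u(b_i)-1$, the first $i$ summands are at most $-1$ and the others are at most $0$. So $B(s)<1-i$.

Hence row $t=1-i$ of $\mathcal A\cap\mathcal B$ is the interval $-u(b_i)\le s\le A(1-i)$, and Theorem 2 gives
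$$
\operatorname{rank}u+1=\sum_{i=1}^n\max\{0,\ u(b_i)+1+A(1-i)\}. \tag{5}
$$

**Proof of Theorem 1(a).** Toppling single vertices shows that a parking configuration has $0\le u(b_i)<m$ for all $i$, and $0\le u(a_j)<n$ for $j<m$. So (4) holds. In $A(1-i)$, the summand with $j<m$ equals $-\chi(u(a_j)+1\le i-1)$. The summand of the sink equals
$$\Big\lfloor\frac{nQ+R-i}{n}\Big\rfloor=Q-1+\chi(i\le R).$$
Substituting in (5) gives the formula. $\blacksquare$

**Proof of Theorem 1(b).** Each of the following steps takes $O(m+n)$ operations, and the first two preserve the rank.

1. Apply (1) with $p_j=0$ and $q_i=\lfloor u(b_i)/m\rfloor$, so that $0\le u(b_i)<m$.
2. Sort the values $u(b_i)$ by counting sort.
3. Compute $A(0)$, and tabulate how many $u(a_j)$ lie in each residue class modulo $n$.
4. Compute $A(-1),\dots,A(1-n)$ from (3), and evaluate (5).

Now consider the greedy procedure. A parking configuration has some $u(b_i)=0$. Otherwise we could topple all non-sink vertices, which takes one chip from each $b_i$ and leaves $a_1,\dots,a_{m-1}$ unchanged.

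If the procedure does not stop, then $u\ge0$. Thus $B(0)\ge0$ and $A(B(0))\ge0$, so the deleted cell $(0,B(0))$ lies in $\mathcal A$. Each removal therefore lowers the rank by exactly one. By (P2), the procedure stops exactly when the rank is $-1$. Hence the removed chips form a witness. $\blacksquare$

**Remark (a witness in linear time).** Under (4), let $f(b_i)$ be the $i$-th summand of (5), and let $f(a_j)=0$. Then $u-f\le v$, where $v(a_j)=u(a_j)$ and $v(b_i)=-1-A(1-i)$. By (2) and monotonicity, $v$ satisfies (4), so it has rank $-1$ by (5). Hence $f$ is a witness.

## 4. The generating function

### 4.1. From configurations to paths

Call two configurations *similar* if they become equivalent after permuting $a_1,\dots,a_{m-1}$ and permuting $b_1,\dots,b_n$ in one of them. These permutations preserve equivalence, degree, rank and the parking property. By (P1), each similarity class contains exactly one sorted parking configuration. By Theorem 2, $\mathcal F$ is therefore the sum of $w^mh^nx^Xy^Y$ over all $m,n\ge1$ and all similarity classes.

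Call $u$ *normalized* if $n\mid u(a_m)$ and $A_u(0)=0$.

**Lemma 3.** *Sending a normalized $u$ to $(A_u,B_u)$ induces a bijection from the similarity classes on $K_{m,n}$ to the pairs of nondecreasing functions $\mathbb Z\to\mathbb Z$ satisfying (2) and $A(-1)<A(0)=0$.*

*Proof.* Divide each $u(a_j)$ by $n$. By (3), the increments of $A$ record exactly the multiset of remainders, while $A(0)$ is the sum of the quotients. The same holds for $B$, dividing by $m$. So every pair of nondecreasing functions satisfying (2) comes from a configuration. It comes from a normalized one exactly when $A(0)=0$ and the remainder $0$ occurs among the $u(a_j)$, that is, when $A(-1)<A(0)=0$.

In (1) we have $A_{u'}(0)=A_u(t)-s$. So $u'$ is normalized if and only if
$$t\equiv-u(a_m)\pmod n\qquad\text{and}\qquad s=A_u(t).$$
In particular, every class has a normalized member.

If $u$ is already normalized, these conditions say that $(s,t)=k(m,n)$ for some integer $k$. Subtracting $k$ from all the $p_j$ and $q_i$, we may assume $s=t=0$. The moves (1) with $s=t=0$ keep every remainder, and change the quotients arbitrarily subject to keeping their sum on each side. Hence two normalized configurations are similar if and only if they have the same $A$ and $B$. (Both have remainder $0$ at the sink, so a permutation matching their remainders can be chosen to fix the sink.) $\blacksquare$

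Draw $(s,t)\in\mathbb Z^2$ as the unit square with south-east corner $(s,t)$. Then $\mathcal A$ is the region above a bi-infinite lattice path $\alpha$, and $\mathcal B$ is the region below a bi-infinite lattice path $\beta$. Here "above" means on the north-west side and "below" means on the south-east side. The north steps of $\alpha$ start at the points $(A(t),t)$. So $A(-1)<A(0)=0$ says that $\alpha$ enters the origin by an E step and leaves it by an N step.

From now on, a *pair* consists of integers $m,n\ge1$ and two bi-infinite paths $\alpha,\beta$, each invariant under translation by $(m,n)$. Its *weight* is $w^mh^nx^Xy^Y$. Here $Y$ counts the cells above $\alpha$ and below $\beta$, and $X$ counts the cells below $\alpha$ and above $\beta$, both modulo $(m,n)$.

An *EN pair* is a pair in which $\alpha$ enters the origin by E and leaves it by N. An *NE pair* is one in which $\alpha$ enters the origin by N and leaves it by E. Lemma 3 says that

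$$\mathcal F\text{ is the total weight of the EN pairs.}$$

### 4.2. Sliding and flipping a corner

Write $\mathcal F=F_-+F_0+F_+$, according to whether the origin is strictly below $\beta$, on $\beta$, or strictly above $\beta$. Let $G_-,G_0,G_+$ be the corresponding total weights of NE pairs. Let $T$ be the total weight of the pairs in which both paths pass through the origin and the preceding vertex of $\alpha$ is strictly below $\beta$.

**Lemma 4.** *We have*
$$
\mathcal F=G_-+G_0+G_+,\qquad F_-=G_-+T, \tag{6}
$$
$$
F_-=y\,(G_-+G_0),\qquad G_+=x\,(F_0+F_+). \tag{7}
$$

*Proof.* **Sliding.** Moving the origin, that is, translating both paths together, preserves the weight. Given an EN pair, move the origin north along $\alpha$ to the next corner. This is a bijection onto the NE pairs, and it proves the first identity of (6).

For the second, start from an EN pair whose origin is strictly below $\beta$. Move north in the same way, but stop as soon as $\beta$ is met. If $\beta$ is met, at the next corner or before it, the result is counted by $T$. Otherwise it is counted by $G_-$.

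Conversely, in a pair counted by $T$ or $G_-$, the path $\alpha$ enters the origin by an N step. For $T$, this holds because an E step from a point strictly below $\beta$ stays strictly below $\beta$. Moving south to the previous corner of $\alpha$ visits only points strictly below $\beta$, and so inverts the map.

**Flipping.** Given an EN pair, let $c$ be the cell with south-east corner $(0,0)$ and north-west corner $(-1,1)$. The path $\alpha$ runs along the bottom and right sides of $c$. Reroute it along the left and top sides, in every period, and then move the origin to $(-1,1)$. This is another bijection from EN pairs to NE pairs. The only cell of the cylinder that changes side is $c$, which passes from above $\alpha$ to below $\alpha$.

The following three conditions are equivalent:

- the old origin is strictly below $\beta$;
- the cell $c$ is below $\beta$;
- the new origin is on or below $\beta$.

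Indeed, in the old coordinates $\beta$ has exactly one vertex of the form $(-k,k)$, and each condition says that $k\ge1$. When the conditions hold, the flip lowers $Y$ by one and keeps $X$. When they fail, it raises $X$ by one and keeps $Y$. This proves (7). $\blacksquare$

All these sums are well-defined formal power series. For $\mathcal F$, the exponents of a monomial determine $m$, $n$ and the degree, which leaves finitely many parking configurations. For the others it follows from (6).

Put $U=G_-+G_0$ and $V=F_0+F_+$. By Lemma 4,
$$\mathcal F=yU+V=U+xV,$$
and therefore
$$(1-x)V=(1-y)U=U-F_-=G_0-T.$$
It follows that
$$
\mathcal F=\Big(\frac y{1-y}+\frac1{1-x}\Big)(G_0-T)=\frac{1-xy}{(1-x)(1-y)}\,(G_0-T). \tag{8}
$$

### 4.3. Proof of Theorem 1(c)

In a pair counted by $G_0$ or $T$, both paths pass through $(0,0)$ and $(m,n)$, and they are determined by their portions between these points. Cut these portions at all common vertices. This encodes the pair uniquely as a word in blocks of four kinds, and the weight of the pair is the product of the weights of its blocks.

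| Block | Total weight | First step of $\alpha$ | Last step of $\alpha$ |
|---|---|---|---|
| shared E step | $w$ | E | E |
| shared N step | $h$ | N | N |
| polyomino with lower boundary $\alpha$ | $P_y$ | E | N |
| polyomino with upper boundary $\alpha$ | $P_x$ | N | E |

Conversely, every word of positive total width and height gives a pair by periodic repetition. Put $S=w+h+P_x+P_y$. Arbitrary words, including the empty one, have total weight $1/(1-S)$.

The series $T$ counts the words whose last block is of the third kind. The series $G_0$ counts the words in which $\alpha$ starts with E and ends with N. In both cases the width and height are automatically positive. Separating the one-block words in $G_0$, we get
$$
T=\frac{P_y}{1-S},\qquad G_0=P_y+\frac{(w+P_y)(h+P_y)}{1-S}.
$$
Hence
$$
G_0-T=\frac{(w+P_y)(h+P_y)-P_yS}{1-S}=\frac{hw-P_xP_y}{1-h-w-P_x-P_y}.
$$
Substituting in (8) proves Theorem 1(c). $\blacksquare$
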